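\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{introA}{Theorem A}
\newtheorem*{introB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\spfl}{\operatorname{sf}}
\newcommand{\Mas}{\mu_{\mathrm{CLM}}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Eigenvalue counting and spectral flow for\\
self-adjoint extensions with varying domains}
\author{Claude}
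\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hu, Portaluri and Wu on
gap-continuous paths of closed symmetric Fredholm operators with varying
domains. Its central assertion is that, for injective minimal operators
$A_s$, the spectral flow of a path of self-adjoint extensions is minus a
Maslov index. We use the Cauchy data of $A_s^*$ and of $A_s^*+\eps$ as
coordinate axes in the boundary space. The boundary condition is then the
graph of a symmetric matrix, and a single identity shows that the Morse index
of this matrix is the number of eigenvalues of the extension in $(-\eps,0)$.
The sums defining the two sides of the formula therefore agree term by term,
also at degenerate endpoints. The argument involves no deformation and no
derivative.
\end{abstract}

\section{Introduction and main results}

We reprove, in full, the boundary-bundle and spectral-flow theorem of Hu,
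Portaluri and Wu \cite[Theorem~A]{HPW26}. This is the abstract result which
they apply to singular Sturm--Liouville operators and to the $N$-body
problem; those applications are not revisited here. Our proof reduces the
index formula to an eigenvalue count for one operator, and that count follows
from the Riesz representation theorem and the spectral theorem.

Formulas relating spectral flow \cite{Phi96,BLP05} to the Maslov index
\cite{CLM94} in an abstract boundary space were proved by Booss-Bavnbek and
Furutani \cite{BF98} and by Booss-Bavnbek and Zhu \cite{BZ05,BZ18}; see
\cite{HPW25} for singular Sturm--Liouville systems. The shortest earlier
proof known to us is the one in \cite[Section~3.4]{BZ05}, carried over to the
present setting in \cite[Section~2.3]{HPW26}. It embeds the path $B_s$ in the
two-parameter family $B_s+r$ and moves it across a rectangle. This requires
homotopy invariance of both indices. On the two vertical sides it also
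requires differentiability of the Cauchy data in $r$ and the crossing-form
formulas for both indices.

Other approaches are topological. Prokhorova \cite{Pro24} deforms
$H\oplus0$ inside an infinite-dimensional Lagrangian Grassmannian and obtains
an identity in $K^1$, which contains the formula for loops. Ivanov
\cite{Iva23} derives related family-index results from the Krein--Naimark
resolvent formula. For the operator $J\,d/dt$, Izydorek, Janczewska and
Waterstraat \cite{IJW18} use an axiomatic characterization of the Maslov
index. The proof below needs none of the tools listed in these two
paragraphs. From index theory it takes only the definitions of the two
indices.

\paragraph{The spectral-flow theorem.}
Let $H$ be a real separable Hilbert space, and give $\HH=H\oplus H$ the form
\[
 \omega\bigl((u,f),(v,g)\bigr)=\ip ug-\ip fv .
\]
A family of closed subspaces is \emph{continuous} if its orthogonal
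projections are norm continuous. A family of closed operators is
\emph{gap-continuous} if its graphs are continuous. We write $\D(A)$ and
$\gr A$ for the domain and graph of $A$. The spectral flow $\spfl$ and the
Cappell--Lee--Miller index $\Mas$ carry the sign and endpoint conventions of
\cite{HPW26}, recalled in Section~\ref{sec:indices}.

\begin{introA}[Hu--Portaluri--Wu]
Let $A_s$, $s\in[0,1]$, be a gap-continuous path of densely defined, closed,
symmetric Fredholm operators in $H$. Fix a continuous family of
finite-dimensional spaces $E_s$ with $\gr A_s^*=\gr A_s\oplus E_s$. Let
$C_s\subset E_s$ be the projection of $\ker A_s^*\times\{0\}$ along
$\gr A_s$.
\begin{enumerate}[label=(\roman*)]
\item With the restriction of $\omega$, the family $E_s$ is a continuous
symplectic bundle, and its constant rank is $-2\ind A_s$.
\item Each Lagrangian subspace $N_s\subset E_s$ defines a self-adjoint
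Fredholm extension $B_s$ by $\gr B_s=\gr A_s\oplus N_s$. Norm-resolvent
continuity of $B_s$ is equivalent to continuity of $N_s$.
\item Suppose that every $A_s$ is injective. Then $\ker A_s^*\subset H$ and
$C_s\subset E_s$ are continuous families, $C_s$ is Lagrangian, and for every
continuous Lagrangian family $N_s\subset E_s$,
\begin{equation}\label{eq:main}
 \spfl(B_s;s\in[0,1])=-\Mas(N_s,C_s;s\in[0,1]).
\end{equation}
\end{enumerate}
\end{introA}

\paragraph{Eigenvalues in a window.}
For a self-adjoint operator $B$ put
$n_\eps(B)=\dim\ran\mathbf 1_{(-\eps,0)}(B)$. For a quadratic form $Q$, let
$n_-(Q)$ be the supremum of the dimensions of the subspaces on which $Q$ is
negative definite. Both take values in $\{0,1,2,\dots,\infty\}$.

\begin{introB}[Counting with two real defect spaces]
Let $A$ be densely defined, closed and symmetric, with $\|Av\|\ge m\|v\|$ on
$\D(A)$, and let $0<\eps<m$.
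\begin{enumerate}[label=(\roman*)]
\item One has $\D(A^*)=\D(A)\oplus W$, where
$W=\ker A^*\oplus\ker(A^*+\eps)$.
\item Define $Q$ on $W$ by $Q[c+d]=-\eps\ip cd$, for $c\in\ker A^*$ and
$d\in\ker(A^*+\eps)$. Then every self-adjoint extension $B$ of $A$ satisfies
\[
 n_\eps(B)=n_-\bigl(Q|_{W\cap\D(B)}\bigr).
\]
\end{enumerate}
\end{introB}

Spectral flow is defined by adding up changes of $n_\eps(B_s)$ over short
intervals. The Maslov index adds up changes of the Morse index of $N_s$ in a
chart centered at $C_s$. Theorem~B supplies a chart in which the two local
counts are the same integer.

\begin{remark}[Relation to classical extension theory]
Theorem~B belongs to the theory of symmetric operators with a gap, and we do
not claim it as a new statement. Part~(i) is the real analogue of von
Neumann's formula for $\D(A^*)$ and is proved by the same orthogonality
argument. Nonnegativity of $\ip{Av}{(A+\eps)v}$ is Krein's gap condition
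\cite{Kre47}, and counting spectrum by negative subspaces is Glazman's lemma.
Derkach and Malamud \cite{DM91} count eigenvalues in a gap through the Weyl
function. Berkolaiko, Cox, Latushkin and Sukhtaiev
\cite[Theorem~1.2]{BCLS23} express differences of such counts, for
semibounded operators, through the triple index of Duistermaat \cite{Dui76};
the right side of~(ii) is an index of this kind. Their route goes from the
Maslov index to the count. Our contribution is the reverse route: the count
has a direct proof, and it yields \eqref{eq:main} with no further analysis.
\end{remark}

\paragraph{Organization of the paper.}
Section~\ref{sec:bundle} proves parts (i) and (ii) of Theorem~A and the
continuity assertions of part~(iii). Section~\ref{sec:formula} proves
Theorem~B, deduces \eqref{eq:main}, and ends with an example. No result of
\cite{HPW26} is used.

\section{The boundary bundle and its continuous subbundles}\label{sec:bundle}

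\paragraph{Notation.}
Direct sums of subspaces need not be orthogonal. We write $P_M$ for the
orthogonal projection onto $M$, and $M^\omega$ for the $\omega$-annihilator
of $M\subset\HH$. The definition of the adjoint says that
$(\gr T)^\omega=\gr T^*$. Thus $G_s=\gr A_s$ and $G_s^{\max}=\gr A_s^*$ are
each other's annihilators.

\subsection{Images of continuous families}

Every continuity statement in Theorem~A comes from the standard formula for
the Moore--Penrose inverse. Related facts are collected in
\cite[Section~2]{Pro24}.

\begin{lemma}\label{lem:image}
Let $T_s:X\to Y$ be a norm-continuous family of bounded operators between
Hilbert spaces, and let $M_s\subset X$ be a continuous family of closed
subspaces. Suppose each $T_s|_{M_s}$ is injective with closed range. Then
$T_sM_s$ is continuous, and there are norm-continuous operators $L_s:Y\to X$
with $L_sT_sx=x$ for $x\in M_s$.
\end{lemma}
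\begin{proof}
Put $P_s=P_{M_s}$ and $R_s=T_sP_s$. Since $T_s$ is bounded below on $M_s$,
the positive operator $Z_s=R_s^*R_s+I-P_s$ is invertible. Hence
$L_s=Z_s^{-1}R_s^*$ is norm continuous. From $Z_sP_s=R_s^*R_s$ we get
$L_sR_s=P_s$, and so $R_sL_sR_s=R_s$. The self-adjoint operator $R_sL_s$ is
therefore the orthogonal projection onto $\ran R_s=T_sM_s$.
\end{proof}

Apply the lemma to the addition map $\HH\times\HH\to\HH$ on $G_s\times E_s$.
The second component of $L_s$ is a norm-continuous family $\Pi_s:\HH\to\HH$
whose restriction to $G_s^{\max}$ is the projection onto $E_s$ along $G_s$.
The trace map
\[
 \Gamma_s:\D(A_s^*)\to E_s,\qquad \Gamma_su=\Pi_s(u,A_s^*u),
\]
is surjective with kernel $\D(A_s)$. Since $G_s$ annihilates $G_s^{\max}$,
\begin{equation}\label{eq:green}
 \omega(\Gamma_su,\Gamma_sw)=\ip u{A_s^*w}-\ip{A_s^*u}w .
\end{equation}

\subsection{Extensions and Cauchy data}

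The algebra in the next proof is the usual one; compare
\cite[Section~2.1]{HPW26}.

\begin{proof}[Proof of Theorem A(i) and (ii)]
A continuous family of finite-dimensional subspaces over $[0,1]$ is a vector
bundle of constant rank, and $\omega$ restricts to it continuously. A vector
of $E_s$ which annihilates $E_s$ lies in $(G_s\oplus E_s)^\omega=G_s$, so it
is zero. Thus the bundle is symplectic. Enlarging the domain of a Fredholm
operator by $k$ dimensions gives a Fredholm operator whose index is larger by
$k$. Therefore $\dim E_s=\ind A_s^*-\ind A_s=-2\ind A_s$.

For any subspace $N_s\subset E_s$, the space $G_s\oplus N_s$ is the graph of
a closed Fredholm operator $B_s$, namely the restriction of $A_s^*$ to
$\D(B_s)=\Gamma_s^{-1}N_s$. Its adjoint has graph
\[
 G_s^{\max}\cap N_s^\omega=G_s\oplus(E_s\cap N_s^\omega).
\]
So $B_s$ is self-adjoint exactly when $N_s$ is Lagrangian.

If $N_s$ is continuous, Lemma~\ref{lem:image} for addition on
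$G_s\times N_s$ shows that $\gr B_s$ is continuous. If $\gr B_s$ is
continuous, so is $\gr B_s\cap G_s^\perp$, whose projection is
$P_{\gr B_s}-P_{G_s}$. This space is mapped bijectively onto $N_s$ by
$\Pi_s$, so $N_s$ is continuous by the same lemma. Finally, on self-adjoint
operators the gap metric is equivalent to $\|(B+i)^{-1}-(B'+i)^{-1}\|$, taken
in the complexification of $H$ \cite[Theorem~1.1(a)]{BLP05}.
\end{proof}

\begin{lemma}\label{lem:cauchy}
Suppose every $A_s$ is injective. There is $m>0$ such that
$\|A_sv\|\ge m\|v\|$ for all $s$ and all $v\in\D(A_s)$. For each
$\eps\in[0,m)$, the spaces
\[
 K_s^\eps=\ker(A_s^*+\eps),\qquad C_s^\eps=\Gamma_sK_s^\eps
\]
are continuous in $s$. In particular, $\ker A_s^*=K_s^0$ and $C_s=C_s^0$ are
continuous.
\end{lemma}
\begin{proof}
On $G_s$, the map $(u,f)\mapsto f$ is injective with closed range. The left
inverses given by Lemma~\ref{lem:image} are uniformly bounded on $[0,1]$, so
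$\|f\|\ge m\|(u,f)\|$ on every $G_s$, for some $m>0$. Then
$(u,f)\mapsto f+\eps u$ is bounded below on $G_s$ by $m-\eps$. By
Lemma~\ref{lem:image}, $\ran(A_s+\eps)$ is continuous, and so is its
orthogonal complement $K_s^\eps$.

On $K_s^\eps$, the trace $\Gamma_s$ coincides with the norm-continuous family
$u\mapsto\Pi_s(u,-\eps u)$. There it has finite-dimensional range, and its
kernel is $\ker(A_s+\eps)=\{0\}$. Lemma~\ref{lem:image} now gives continuity
of $C_s^\eps$.
\end{proof}

\section{The eigenvalue count and the index formula}\label{sec:formula}

\subsection{A decomposition of the maximal domain}

\begin{proof}[Proof of Theorem B]
On $\D(A^*)$ consider the bilinear form
\[
 q(u,w)=\ip{A^*u}{(A^*+\eps)w},\qquad q[u]=q(u,u).
\]
It is bounded in the graph norm.

\smallskip
\noindent\emph{Step 1: the decomposition.}
On $\D(A)$ the form $q$ is symmetric, and $q[v]\ge(1-\eps/m)\|Av\|^2$. It is
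thus an inner product on $\D(A)$ whose norm is equivalent to the complete
graph norm. By the Riesz theorem, for each $u\in\D(A^*)$ there is exactly one
$v\in\D(A)$ such that $q(u-v,\cdot)$ vanishes on $\D(A)$. For $w=u-v$ this
condition reads
\[
 A^*w\in\ran(A+\eps)^\perp=\ker(A^*+\eps).
\]
It holds for every $w\in W$. Conversely, if it holds, then $d=-A^*w/\eps$
lies in $\ker(A^*+\eps)$ and $w-d$ lies in $\ker A^*$, so $w\in W$. The two
kernels meet only in zero because $\eps\ne0$. This proves~(i).

\smallskip
\noindent\emph{Step 2: the count.}
Write $u=v+c+d$ with $v\in\D(A)$, $A^*c=0$ and $A^*d=-\eps d$. Since
$c\perp\ran A$ and $d\perp\ran(A+\eps)$,
\begin{equation}\label{eq:key}
 q[u]=\ip{Av-\eps d}{(A+\eps)v+\eps c}=q[v]+\eps\,Q[c+d].
\end{equation}
By (i), $\D(B)=\D(A)\oplus(W\cap\D(B))$. If $q$ is negative definite on a
subspace of $\D(B)$, then \eqref{eq:key} and $q[v]\ge0$ show that
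$u\mapsto c+d$ maps it injectively onto a subspace of $W\cap\D(B)$ on which
$Q$ is negative definite. Also $q[w]=\eps Q[w]$ on $W$. Hence
\[
 n_-\bigl(q|_{\D(B)}\bigr)=n_-\bigl(Q|_{W\cap\D(B)}\bigr).
\]
For $u\in\D(B)$ with spectral measure $\nu_u$, we have
$q[u]=\int\lambda(\lambda+\eps)\,d\nu_u(\lambda)$. Thus $q$ is negative
definite on $F=\ran\mathbf 1_{(-\eps,0)}(B)\subset\D(B)$ and nonnegative on
the complement $F^\perp\cap\D(B)$. So $n_-(q|_{\D(B)})=\dim F=n_\eps(B)$,
which proves~(ii).
\end{proof}

\subsection{The two indices on a short interval}\label{sec:indices}

We recall the definitions. Both indices are additive under subdivision of the
parameter interval.

\paragraph{Spectral flow.}
Let $B_s$ be a gap-continuous path of self-adjoint Fredholm operators, and
fix $s_0$. For every sufficiently small $\eps>0$ there is a neighborhood of
$s_0$ on which $\pm\eps\notin\sigma(B_s)$ and $\mathbf 1_{(-\eps,\eps)}(B_s)$
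has constant finite rank. For an interval $[a,b]$ in this neighborhood one
sets
\begin{equation}\label{eq:sf-local}
 \spfl(B_s;s\in[a,b])=n_\eps(B_a)-n_\eps(B_b).
\end{equation}
The spectral flow of the whole path is the sum of such terms over a
partition, and does not depend on the choices. See
\cite[Definition~2.1]{BZ05} and \cite[Section~2.2]{BLP05}, which follow
\cite{Phi96}.

\paragraph{Maslov index.}
A continuous symplectic frame identifies $(E_s,\omega)$ with
$\R^k\oplus\R^k$ and the form $x\cdot y'-y\cdot x'$. The index is computed in
any such frame, and does not depend on it \cite{CLM94,BZ18}. A Lagrangian
subspace $\Lambda$ determines a unitary operator $U_\Lambda$ on $\C^k$ by
$U_\Lambda(x-iy)=x+iy$ for $(x,y)\in\Lambda$. By definition,
$\Mas(\Lambda_s,\Lambda_s')$ is the net number of eigenvalues of
$U_{\Lambda_s}U_{\Lambda_s'}^{-1}$ which enter the open lower half-circle
through $1$. This is \cite[Definition~2.11]{BZ05} for $-\omega$, the sign of
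Green's form used there. By \cite[Proposition~2.14]{BZ05} it has the sign and
endpoint conventions specified in \cite[Section~2.3]{HPW26}.

For a symmetric matrix $S$ we have $U_{\gr S}=(I+iS)(I-iS)^{-1}$. Its
eigenvalues are $e^{2i\arctan\lambda}$, $\lambda\in\sigma(S)$. They never
equal $-1$, and they lie in the open lower half-circle exactly when
$\lambda<0$. Since $U_{\R^k\oplus0}=I$, every continuous path of symmetric
matrices satisfies
\begin{equation}\label{eq:mas-local}
 \Mas(\gr S_s,\R^k\oplus0;s\in[a,b])=n_-(S_b)-n_-(S_a).
\end{equation}

\subsection{Comparison of the local counts}

\begin{proof}[Proof of Theorem A(iii)]
Lemma~\ref{lem:cauchy} contains the continuity assertions. Take $m$ from that
lemma, and let $0<\eps<m$. By Theorem~B(i), $\Gamma_s$ maps
$W_s=K_s^0\oplus K_s^\eps$ isomorphically onto $E_s$. Therefore
\[
 E_s=C_s\oplus C_s^\eps .
\]
Both summands are isotropic by \eqref{eq:green}, so both are Lagrangian. The
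isomorphism carries $W_s\cap\D(B_s)$ onto $N_s$, and hence $\ker(B_s+\eps)$
onto $N_s\cap C_s^\eps$. Moreover, \eqref{eq:green} identifies the form $Q$
of Theorem~B:
\begin{equation}\label{eq:chart}
 \omega(\Gamma_sc,\Gamma_sd)=-\eps\ip cd=Q[c+d],
 \qquad c\in K_s^0,\quad d\in K_s^\eps .
\end{equation}

By compactness, $[0,1]$ can be cut into finitely many intervals, each of
which has an $\eps\in(0,m)$ as required in \eqref{eq:sf-local}. Fix one such
interval $[a,b]$ and its $\eps$. Choose a continuous frame $e_j(s)$ of $C_s$,
and let $f_j(s)$ be the continuous frame of $C_s^\eps$ with
$\omega(e_i,f_j)=\delta_{ij}$. In this symplectic frame,
\[
 C_s=\R^k\oplus0,\qquad C_s^\eps=0\oplus\R^k .
\]
Since $-\eps\notin\sigma(B_s)$, the Lagrangian $N_s$ is transverse to
$C_s^\eps$. So $N_s=\gr S_s$ for a continuous path of symmetric matrices. By
\eqref{eq:chart}, the restriction of $Q$ to $W_s\cap\D(B_s)$ becomes the form
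$\omega\bigl((x,0),(0,S_sx)\bigr)=x\cdot S_sx$. Theorem~B(ii) gives
\[
 n_\eps(B_s)=n_-(S_s),\qquad a\le s\le b .
\]
The right sides of \eqref{eq:sf-local} and \eqref{eq:mas-local} are therefore
opposite. Adding over the intervals proves \eqref{eq:main}.
\end{proof}

\subsection{The chart for a Robin condition}

\begin{example}
We check the signs on the Robin family of \cite[Section~2.4]{HPW26}. In
$L^2(0,1)$ let $Au=-u''$ on the $H^2$ functions with $u(0)=u'(0)=u(1)=0$.
Then $\D(A^*)=\{u\in H^2:u(1)=0\}$, and $\|Av\|\ge\pi^2\|v\|$ by Poincar\'e's
inequality. Let $B_\alpha$ be the extension given by $u'(0)=\alpha u(0)$, for
$-2\le\alpha\le0$.

Take $\eps=4$. The two defect spaces are spanned by $1-t$ and by
$\varphi(t)=\sinh(2-2t)/\sinh2$. With $\beta=2\coth2>2$, the line
$W\cap\D(B_\alpha)$ is spanned by
\[
 w_\alpha=(\alpha+\beta)(1-t)-(\alpha+1)\varphi,
 \qquad
 Q[w_\alpha]=4(\alpha+\beta)(\alpha+1)\ip{1-t}{\varphi}.
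\]
Since $\alpha+\beta>0$, a single chart covers the path, and $Q[w_\alpha]$ has
the sign of $\alpha+1$. By \eqref{eq:mas-local} the Maslov index is $-1$. By
Theorem~B, $B_\alpha$ has one eigenvalue in $(-4,0)$ for $\alpha<-1$ and none
for $\alpha\ge-1$, in agreement with spectral flow $+1$.
\end{example}

\end{document}
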